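\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rk}{rk}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\title{Optimal locally recoverable codes of superlinear length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

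\begin{abstract}
A code of distance $d$ and locality $r$ over $\F_q$ is optimal if it meets the Singleton-type bound. Optimal codes whose length grows faster than $q$ were known to exist for $d\le r+1$, and beyond that range only for $d=6$. We prove that they exist over all large finite fields whenever $r\ge2$ and $r+3\le d\le 2r+2$, except for $(r,d)=(2,5)$, where they do not. For locality $3$ and distance $8$ we reach length of order $q\sqrt{\log q}$. This exceeds the length $4q$ stated by Salgado, V\'arilly-Alvarado and Voloch, whose statement we show to be false for large distances. For distance $6$ over prime fields $\F_p$, we show that the maximal length is $p^{3/2+o(1)}$ when $r=2$ or $3$, and at least $p^{8/3-o(1)}$ when $r\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Locally recoverable codes, introduced in \cite{GHSY} for use in distributed storage, allow one lost symbol to be rebuilt from $r$ others. A basic question is how long an optimal such code can be over a given field $\F_q$. Reed--Solomon codes lead to length about $q$ \cite{TB}, and curves of genus one and two lead to length $q+O(\sqrt q)$ \cite{LMX,HZ}. Guruswami, Xing and Yuan \cite{GXY} found that the length can be superlinear in $q$ when the distance $d$ is at most $r+2$. Their bounds were improved in \cite{Jin,XY,ST}, under the same restriction on $d$. For $d\ge r+3$, the only superlinear lengths we know of are those of Ihringer and Zhou \cite{IZ}, for $d=6$ and $r\le 3$.

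Using curves on ruled surfaces, Salgado, V\'arilly-Alvarado and Voloch \cite[Theorem~1.1]{SVV} state that there are optimal codes with parameters
\begin{equation}\label{eq:svv}
(n,k,d,r)=\left(4b,\ 3b-\tfrac34d+1,\ d,\ 3\right)
\end{equation}
whenever $4\mid d$, $4b\ge d$ and $b\le q$. This cannot hold in full. We show in \S\ref{s:baseline} that no such code exists if $2q<d<4b$, and that their construction gives only $4b\le q+2\sqrt q+1$. For $d=4$ the length is known to be unbounded \cite{GXY}, so the first case at issue is $d=8$. There we prove the statement for large $q$, and show that $b/q$ can even tend to infinity. This is a special case of the following theorem (see Theorem~\ref{thm:random}), which doubles the range of distances in which superlinear length is known.

\begin{theorem}\label{thm:A}
Let $r\ge2$ and $r+3\le d\le 2r+2$, with $(r,d)\ne(2,5)$, and put $J=\lfloor(d-1)/2\rfloor$. There is a constant $c=c(r,d)>0$ such that, for every sufficiently large prime power $q$ and every integer $b$ with
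\[
2\le b\le c\,q\,(\log q)^{1/(J-1)},
\]
there is an optimal locally recoverable code over $\F_q$ with parameters
\[
(n,k,d,r)=\bigl((r+1)b,\ rb-d+3,\ d,\ r\bigr).
\]
In particular, codes with parameters \eqref{eq:svv} and $d=8$ exist for $2\le b\le c\,q\sqrt{\log q}$.
\end{theorem}

The exception is necessary: for $(r,d)=(2,5)$ the length is at most $q+1$ (Proposition~\ref{prop:two}).

For $d=6$ we gain a power of $q$, and for $r\le3$ we find the exact exponent. Write $n_q(r,d)$ for the largest length of an optimal code over $\F_q$ with distance $d$, locality $r$ and disjoint recovery groups, as defined in \S\ref{ss:config}. The next theorem is a special case of Theorem~\ref{thm:six}.

\begin{theorem}\label{thm:B}
Fix $r$. As $p\to\infty$ through the primes,
\[
n_p(r,6)=p^{3/2+o(1)}\quad\text{if } r=2,3,
\qquad\qquad
n_p(r,6)\ge p^{8/3-o(1)}\quad\text{if } r\ge5.
\]
\end{theorem}

The best previous exponents we know of are $1.2334$ in the first case \cite{IZ} and $2$ in the second \cite{Jin,XY}. In the second case the known upper bound is $O(p^3)$ \cite{GXY}.

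Both proofs adapt methods developed for other problems. Theorem~\ref{thm:A} uses a random process of Martinsson \cite{Mar}, extended to uniform hypergraphs by Dhawan \cite{Dha}. Theorem~\ref{thm:B} uses Pohoata's idea \cite{Poh} of exploiting the positivity of the trace form of a totally real field. We give a closer comparison in Remark~\ref{rem:hyper} and \S\ref{ss:compare}.

Our results fall short of a complete answer. The codes of Theorem~\ref{thm:A} are not explicit, and the proof needs very large $q$. We do not decide whether length $4q$ is attainable in \eqref{eq:svv} for $12\le d\le 2q$. In \S\ref{s:large} we say what our method gives there and what stands in the way.

\subsection{Locally recoverable codes}

All codes are linear. We write $n$, $k$ and $d$ for the length, dimension and minimum distance. A code has \defi{locality} $r$ if each coordinate of a codeword is determined by some $r$ other coordinates. By \cite{GHSY}, a nonzero code of locality $r$ satisfies
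\begin{equation}\label{eq:singleton}
d\le n-k-\lceil k/r\rceil+2,
\end{equation}
and it is \defi{optimal} if equality holds.

\subsection{Codes from configurations}\label{ss:config}

A \defi{configuration} of $b$ groups in $\Aff^h$ is a family $v=(v_{i,a})$ of points of $\F_q^h$, indexed by $1\le i\le b$ and $0\le a\le r$. It defines the code
\[
\calC(v)=\Bigl\{(c_{i,a})\in\F_q^{b(r+1)}:\ \sum_{a}c_{i,a}=0\text{ for every }i,\quad \sum_{i,a}c_{i,a}v_{i,a}=0\Bigr\},
\]
which has locality $r$ and dimension at least $rb-h$. If a codeword is nonzero on a group, it has weight at least $2$ there. Discarding groups does not decrease the minimum distance.

A code has \defi{disjoint recovery groups} if its coordinates are partitioned into $b$ sets of size $r+1$, each the support of a word of the dual code. After rescaling coordinates, such a code is $\calC(v)$ for a configuration with $h=rb-k$. Every optimal code whose length is divisible by $r+1$, and large in terms of $r$ and $d$, is of this kind \cite[\S3.1]{GXY}. For $n=b(r+1)$ and $k=rb-h$, the bound \eqref{eq:singleton} becomes
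\begin{equation}\label{eq:h}
d\le h+2+\lfloor h/r\rfloor .
\end{equation}
The right-hand side never equals $1$ modulo $r+1$, which explains the absence of $d=r+2$ from our statements.

\begin{lemma}\label{lem:optimal}
Let $v$ be a configuration of $b$ groups in $\Aff^h$ with $rb>h$, and put $d=h+2+\lfloor h/r\rfloor$. If $\calC(v)$ has no nonzero word of weight less than $d$, then it is an optimal code of dimension $rb-h$ and distance $d$.
\end{lemma}

\begin{proof}
The dimension is $rb-h'$ with $0\le h'\le h$. The right-hand side of \eqref{eq:h} is strictly increasing in $h$. Applying \eqref{eq:h} with $h'$ therefore forces $h'=h$ and equality.
\end{proof}

\section{Baseline constraints on the length}\label{s:baseline}

We first record some limits on what can be constructed. The arguments are standard.

\begin{proposition}\label{prop:false}
Suppose that a code over $\F_q$ has parameters \eqref{eq:svv}, with $4\mid d$ and $d<4b$. Then $d\le 2q$.
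\end{proposition}

\begin{proof}
Put $s=b-d/4\ge1$, so that $k=3s+1$. For a set $Z$ of coordinates, let $\rk Z$ be its rank as a set of linear forms on the code. Adding to $Z$ a coordinate outside $Z$, together with three coordinates that determine it, raises $\rk Z$ by at most $3$ and raises $|Z|-\rk Z$ by at least $1$. Do this $s-1$ times, starting from the empty set, and then add coordinates until $\rk Z=3(s-1)$. Now $|Z|\ge4(s-1)$.

The words vanishing on $Z$ form a code of dimension $4$, length at most $d+4$ and distance at least $d$. The Griesmer bound $n\ge\sum_{i<k}\lceil d/q^i\rceil$, applied to this code, gives $d+4\ge d+\lceil d/q\rceil+2$.
\end{proof}

\begin{remark}
Thus $b=q\ge3$ and $d=4q-4$ contradict \cite[Theorem~1.1]{SVV} as stated. The codes in its proof are evaluated on $b$ completely split fibers of the curve $x^4=t^2+1$, with $4\mid q-1$. This curve has genus one, so the Hasse--Weil bound gives $4b\le q+2\sqrt q+1$. The gap lies in assuming that $b$ such fibers are available for every $b\le q$.
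\end{remark}

The next proposition shows that superlinear length is impossible for some parameters; see \cite{LWXY} for bounds of this type.

\begin{proposition}\label{prop:two}
If $d\ge5$ and $d\equiv2\pmod3$, then $n_q(2,d)\le q+d-4$.
\end{proposition}

\begin{proof}
Write $d=3m+2$, so that $h=2m$. The differences $v_{i,a}-v_{i,a'}$ within the first $m-1$ groups span a space $U$ of dimension $2m-2$, since there is no nonzero word of weight at most $3(m-1)$. Each remaining group has three differences up to sign. Any two of all these differences are independent modulo $U$, because a dependence would give a word of weight at most $3(m-1)+4<d$. They therefore give distinct points of $\PP(\F_q^h/U)\cong\PP^1$, and $3(b-m+1)\le q+1$.
\end{proof}

An \defi{induced matching} in $\PP^2(\F_q)$ consists of points $P_i$ and lines $\ell_i$ such that $P_i\in\ell_j$ exactly when $i=j$. It has at most $q^{3/2}+1$ pairs; see \cite[\S2]{IZ}. This gives the following known bound (compare \cite[Theorem~5]{FCXF}).

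\begin{proposition}\label{prop:upper}
If $r=2$ or $3$, then $n_q(r,6)\le(r+1)(q^{3/2}+1)$.
\end{proposition}

\begin{proof}
Here $h=3$. Let $P_i$ be spanned by $v_{i,1}-v_{i,0}$, and let $\ell_i$ be spanned by this vector and $v_{i,2}-v_{i,0}$. Since there is no nonzero word of weight at most $5$, these form an induced matching.
\end{proof}

\section{Codes from random configurations}\label{s:random}

Throughout this section
\[
r\ge2,\qquad d\ge\max(r+3,6),\qquad h=d-3,\qquad J=\lfloor(d-1)/2\rfloor .
\]
Thus $h\ge r$, $h\ge3$ and $J\ge2$. Implied constants depend only on $r$ and $d$.

\subsection{A coarse construction}

Choose a configuration $v$ of $N$ groups in $\Aff^h$ by picking all its points independently and uniformly. A \defi{light word} is a nonzero vector in $\F_q^{N(r+1)}$, of weight at most $h+2=d-1$, whose coordinates sum to zero in each group. Its \defi{shadow} is the set of groups on which it is nonzero. A shadow has at most $J$ elements.

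\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Up to scalars, the number of light words with a given shadow of size $j$ is $O(q^{h+1-j})$ if $j\ge2$, and $O(q^{h-1})$ if $j=1$.
\item Any $s$ linearly independent light words all lie in $\calC(v)$ with probability $q^{-sh}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(1)$ possible supports $S$. The vectors supported in $S$ with zero sum in each group form a space of dimension $|S|-j$. This is at most $h+2-j$, and at most $r\le h$ when $j=1$, which proves (1). For (2), each of the $h$ coordinates of the points of $v$ must satisfy $s$ independent linear equations.
\end{proof}

Let $\calH$ be the hypergraph on $\{1,\dots,N\}$ whose edges are the shadows, of size at least $2$, of the light words in $\calC(v)$. Call a vertex $i$ \defi{defective} if $\{i\}$ is the shadow of a light word in $\calC(v)$. A set of vertices is \defi{independent} if it contains no edge. An independent set without defective vertices gives a configuration whose code has distance at least $d$.

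By Lemma~\ref{lem:count}, the expected number of defective vertices is $O(N/q)$, and
\begin{equation}\label{eq:edges}
\E\,\#\{\text{edges of size }j\}=O\bigl(q\,(N/q)^j\bigr)\qquad(2\le j\le J).
\end{equation}
Deleting a vertex from each edge works when $N$ is a small multiple of $q$, and gives only linear length. The point of \eqref{eq:edges} is that edges of all sizes become troublesome at the same scale $N\asymp q$. To pass this scale we use the fact that $\calH$ has few short cycles.

\subsection{Independent sets}

A hypergraph is \defi{linear} if two distinct edges share at most one vertex. A \defi{triangle} consists of distinct edges $e_1,e_2,e_3$ and distinct vertices $x_1\in e_2\cap e_3$, $x_2\in e_3\cap e_1$, $x_3\in e_1\cap e_2$.

\begin{lemma}\label{lem:independent}
Consider a linear hypergraph on $N$ vertices with no triangles, in which every edge has at least two vertices. Let $0<\rho<1/2$ and $L=\log(1/2\rho)$. Then there is an independent set of size at least
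\[
\rho N-\frac2L\sum_{e}\rho^{|e|},
\]
where the sum is over all edges.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,N$. For an edge $e$, let $z(e)$ be its largest vertex, $y(e)$ its second largest, and $e^-$ the set of its other vertices. We define weights $w_t(z)$, starting from $w_0(z)=\rho$, and random variables $X_t\in\{0,1\}$. Step $t$, for $t=1,\dots,N$, is as follows.
\begin{itemize}
\item Put $p_t=w_{t-1}(t)$ if $w_{t-1}(t)\le1/2$, and $p_t=0$ otherwise. Conditionally on the earlier steps, let $X_t=1$ with probability $p_t$.
\item For each edge $e$ such that $y(e)=t$ and $X_x=1$ for all $x\in e^-$, multiply the weight of $z(e)$ by $(1-X_t)/(1-p_t)$. Leave the other weights unchanged.
\end{itemize}
The set $I=\{t:X_t=1\}$ is independent. Indeed, if all vertices of $e$ other than $z(e)$ lie in $I$, then the weight of $z(e)$ is zero from step $y(e)$ on. By linearity, each weight is multiplied at most once in each step. The multiplier has conditional mean $1$, so $w_t(z)$ is a martingale in $t$.

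Put
\[
W_z=w_{z-1}(z),\qquad \pi_e=p_{y(e)}\prod_{x\in e^-}X_x,\qquad S_z=\sum_{e:\,z(e)=z}\pi_e .
\]
Since $\pi_e\le1/2$, we have $W_z\le\rho\prod_{z(e)=z}(1-\pi_e)^{-1}\le\rho\exp(2S_z)$. So $W_z>1/2$ implies $S_z>L/2$. As $\E W_z=\rho$, it follows that
\begin{equation}\label{eq:marginal}
\E X_z=\rho-\E\bigl[W_z\mathbf 1_{W_z>1/2}\bigr]\ge\rho-\frac2L\sum_{e:\,z(e)=z}\E[W_z\pi_e].
\end{equation}

We claim that $\E[W_z\pi_e]\le\rho^{|e|}$ when $z=z(e)$. Write $y=y(e)$, and for $0\le t<y$ put
\[
Z_t=\prod_{x\in e,\ x\le t}X_x\ \prod_{x\in e,\ x>t}w_t(x).
\]
We check that $Z_t$ is a supermartingale. Consider a step $t<y$.

If $t\in e$, then no weight of a vertex of $e$ changes, because the only edge through $t$ and another vertex of $e$ is $e$ itself, and $y(e)\ne t$. The factor $w_{t-1}(t)$ is replaced by $X_t$, whose conditional mean is at most $w_{t-1}(t)$.

If $t\notin e$, then at most one vertex of $e$ shares an edge with $t$. Otherwise linearity would provide two distinct edges through $t$, forming a triangle with $e$. So at most one factor of $Z_{t-1}$ changes, by a multiplier of conditional mean $1$.

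Finally, $\pi_e$ is determined by the steps before $y$, and $w_t(z)$ is a martingale. Hence
\[
\E[W_z\pi_e]=\E[w_{y-1}(z)\pi_e]\le\E Z_{y-1}\le Z_0=\rho^{|e|}.
\]
This proves the claim. Summing \eqref{eq:marginal} over $z$ gives the stated lower bound for $\E|I|$.
\end{proof}

\begin{remark}\label{rem:hyper}
A logarithmic gain for hypergraphs without short cycles goes back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}; see \cite{LL} for edges of mixed sizes. The proof above follows the weight process of Martinsson \cite{Mar}; for uniform hypergraphs see \cite{Dha}. We include it to have exactly the form we need. Sparse hypergraphs were applied to optimal codes with $d\le r+2$ in \cite{XY,ST}, where their edges are sets of evaluation points in $\F_q$.
\end{remark}

\subsection{Refining the construction}

From now on let $\gamma=1/(3J)$ and $N=\lceil q^{1+\gamma}\rceil$.

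\begin{lemma}\label{lem:cycles}
The expected number of each of the following in $\calH$ is $O(q)$:
\begin{enumerate}
\item pairs of distinct edges with at least two common vertices;
\item triangles in which any two edges have exactly one common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Light words with different shadows are not proportional. By Lemma~\ref{lem:count}, the expected number of pairs of distinct edges of sizes $j,j'$ with $s\ge2$ common vertices is therefore
\[
O\bigl(N^{j+j'-s}q^{2-j-j'}\bigr)=O\bigl((N/q)^{2J}\bigr)=O(q).
\]

A triangle as in (2), with edges of sizes $j_1,j_2,j_3$, has $j_1+j_2+j_3-3$ vertices. It comes from three light words $c_1,c_2,c_3\in\calC(v)$. Linearly independent triples contribute
\[
O\bigl((N/q)^{j_1+j_2+j_3-3}\bigr)=O\bigl((N/q)^{3J}\bigr)=O(q)
\]
to the expectation.

Suppose that the triple is dependent. No two of its words are proportional, so we may rescale them to have $c_1+c_2+c_3=0$. Then no vertex lies in just one of the three shadows, so all three shadows have size $2$. On the three groups involved we can write
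\[
c_1=(0,u_2,-u_3),\qquad c_2=(-u_1,0,u_3),\qquad c_3=(u_1,-u_2,0),
\]
where each $u_i$ has coordinate sum zero. Let $\omega$ be the sum of the weights of the $u_i$. Since the $c_i$ are light, $2\omega\le3(h+2)$.

For given supports there are $O(q^{\omega-4})$ triples $(u_1,u_2,u_3)$ up to a common scalar. For each of them, the three words lie in $\calC(v)$ with probability $q^{-2h}$. Because $h\ge3$, the integer $\omega-4-2h$ is at most $-1-h/2<-2$, hence at most $-3$. Dependent triples therefore contribute $O(N^3q^{-3})=O(q)$.
\end{proof}

\begin{theorem}\label{thm:random}
Let $r\ge2$ and $d\ge\max(r+3,6)$. There is a constant $c>0$ such that, for all large $q$ and all $b\le c\,q(\log q)^{1/(J-1)}$, some configuration of $b$ groups in $\Aff^{d-3}$ defines a code with no nonzero word of weight less than $d$.
\end{theorem}

\begin{proof}
By \eqref{eq:edges}, Lemma~\ref{lem:cycles} and Markov's inequality, we can fix $v$ with the following properties, for a constant $C=C(r,d)$. For each $j$, the hypergraph $\calH$ has at most $Cq(N/q)^j$ edges of size $j$. Moreover, there are at most $Cq$ defective vertices, pairs and triangles as in Lemma~\ref{lem:cycles} in total.

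Delete the defective vertices and one vertex from each of these pairs and triangles. For large $q$, at least $N/2$ vertices remain. The hypergraph induced on them is linear and has no triangles. Put
\[
\beta=\left(\frac{\gamma\log q}{16CJ}\right)^{1/(J-1)},\qquad \rho=\frac{\beta q}{N}.
\]
For large $q$ we have $\beta\ge1$ and $L=\log(1/2\rho)\ge\frac\gamma2\log q$. Also
\[
\sum_e\rho^{|e|}\le Cq\sum_{j=2}^J\beta^j\le CJq\beta^J .
\]
Lemma~\ref{lem:independent} gives an independent set, without defective vertices, of size at least
\[
\frac{\beta q}2-\frac{4CJq\beta^J}{\gamma\log q}=\frac{\beta q}4 .
\]
Any $b$ of its groups form a configuration as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The hypotheses give $d\ge\max(r+3,6)$, and $h=d-3$ satisfies $r\le h\le2r-1$. Hence $h+2+\lfloor h/r\rfloor=d$, and $rb>h$ for $b\ge2$. Apply Theorem~\ref{thm:random} and Lemma~\ref{lem:optimal}.
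\end{proof}

\begin{example}
For $r=3$ we obtain optimal codes with parameters $(4b,3b-4,7,3)$ and $(4b,3b-5,8,3)$ for $b$ up to a constant times $q\sqrt{\log q}$. So for every fixed $A$, both families reach length $Aq$ once $q$ is large.
\end{example}

\begin{example}
Let $d=2r+3$. Equality in \eqref{eq:h} is impossible, and the least $h$ that it permits is $2r=d-3$. Theorem~\ref{thm:random} thus gives codes of superlinear length with the largest possible dimension in this case too. For $(r,d)=(2,7)$ the length is of order $q\sqrt{\log q}$, while the construction in \cite{FCXF} has length about $\sqrt2\,q$.
\end{example}

\section{Codes from totally real number fields}\label{s:fields}

We now take $d=6$. Put $D=2$ if $r\in\{2,3\}$, put $D=3$ if $r\ge5$, and let $h=D+1$. In both cases $h+2+\lfloor h/r\rfloor=6$.

\subsection{A single group}

Let $\mu(a)=(a,a^2,\dots,a^{D+1})$ for $a=0,\dots,r$, and work in characteristic $p>r$. By the Vandermonde determinant, any $D+2$ or fewer of these points are affinely independent. For distinct $a,a',a''$, divided differences give
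\[
\frac{\mu(a)-\mu(a')}{a-a'}=(1,P_{aa'}),\qquad \frac{P_{aa''}-P_{aa'}}{a''-a'}=W_{aa'a''},
\]
where $P_{aa'}$ and $W_{aa'a''}$ lie in $\Z^D$. We index the coordinates of $\Z^D$ by $0,\dots,D-1$. The $0$-th coordinate of $P_{aa'}$ is $a+a'$, so that of $W_{aa'a''}$ is $1$. The vectors $\mu(a)-\mu(a')$ and $\mu(a)-\mu(a'')$ span the same plane as $(1,P_{aa'})$ and $(0,W_{aa'a''})$.

Every group of our configuration will be the image of $(\mu(a))_a$ under an invertible linear map
\begin{equation}\label{eq:g}
g(w,u_0,\dots,u_{D-1})=\bigl(w,\ u_0+wx_0,\ (u_i+s_iu_0+wx_i)_{1\le i<D}\bigr),
\end{equation}
with parameters $x_0,\dots,x_{D-1}$ and $s_1,\dots,s_{D-1}$.

\begin{lemma}\label{lem:incidence}
There is an integer $C=C(r)\ge1$ with the following property. Suppose that the code of such a configuration has a nonzero word of weight at most $5$. Then there are two different groups, with parameters $(x,s)$ and $(x',s')$, and integers $\alpha,\omega_i,\kappa_i$ of absolute value at most $C$, such that the quantities
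\begin{equation}\label{eq:E}
E_i=x_i'-x_i-s_i\delta+\alpha(s_i'-s_i)-\omega_i\delta+\kappa_i\qquad(1\le i<D)
\end{equation}
all vanish, where $\delta=x_0'-x_0$.
\end{lemma}

\begin{proof}
A word supported in one group would have weight at most $\min(5,r+1)\le D+2$, contrary to affine independence. So the word involves exactly two groups, with weight $2$ in one and weight $2$ or $3$ in the other. Call the corresponding maps $g'$ and $g$. Then $g'(1,P)$ lies in the span of $g(1,P^*)$ and $g(0,W)$, for some $P$, $P^*$ and $W$ among the vectors above. Comparing first coordinates gives
\[
g'(1,P)=g(1,P^*+\eta W)
\]
for some $\eta\in\F_q$. The next coordinate gives $\eta=\delta+P_0-P_0^*$. The remaining ones give
\[
P_i+s_i'P_0+x_i'=P_i^*+\eta W_i+s_i(\delta+P_0)+x_i .
\]
This is $E_i=0$, with $\alpha=P_0$, $\omega_i=W_i$ and $\kappa_i=P_i-P_i^*-W_i(P_0-P_0^*)$.
\end{proof}

\subsection{General code construction}

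We choose the parameters in a ring of integers. They will be small enough for the equations $E_i=0$ to lift to characteristic zero, where a positivity argument rules them out.

\begin{proposition}\label{prop:field}
Let $K$ be a totally real number field of degree $m$. There is a constant $c=c(K,r)>0$ such that, for every sufficiently large residue field $\F_q$ of $\calO_K$,
\[
n_q(r,6)\ge c\,q^{D-1/D-2/m}.
\]
\end{proposition}

\begin{proof}
We may assume $D-1/D-2/m>0$, since two groups can be handled directly for large $q$ (for example by taking the points $\mu(a)$ for $2r+2$ distinct values of $a$ if $D=3$, and by Theorem~\ref{thm:A} if $D=2$). Implied constants depend only on $K$ and $r$. Large $q$ forces large characteristic, because $m$ is fixed.

Fix a $\Z$-basis of $\calO_K$. Let $\|\xi\|$ be the largest absolute value of a coordinate of $\xi$, and let $B(H)$ be the set of elements with all coordinates in $[0,H)$. Then
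\[
\|\xi\xi'\|=O(\|\xi\|\,\|\xi'\|),\qquad \Tr\xi=O(\|\xi\|),\qquad \Nm\xi=O(\|\xi\|^m).
\]
Put $M=2mC+1$, with $C$ as in Lemma~\ref{lem:incidence}. Let $\Lambda$ be the largest integer such that
\[
\Lambda\equiv M\pmod{M^2},\qquad \Lambda\le c_0\,q^{1/(Dm)},
\]
where $c_0>0$ is a small constant chosen below.

\smallskip
\emph{The parameters.} For $1\le i<D$ choose $s_i\in B(\Lambda)\cap M\calO_K$ and $x_i\in B(\Lambda^D)$, and put
\[
x_0=\sum_{i=1}^{D-1}\Lambda^{i-1}s_i,\qquad \Phi=2\sum_{i=1}^{D-1}\Lambda^{i-1}x_i-x_0^2 .
\]
By uniqueness of base $\Lambda$ expansions, $x_0$ determines the $s_i$. The number of choices is at least
\[
(\Lambda/M)^{(D-1)m}\Lambda^{D(D-1)m}\gg\Lambda^{(D^2-1)m}.
\]
The integers $\Tr x_0$ and $\Tr\Phi$ are $O(\Lambda^{D-1})$ and $O(\Lambda^{2D-2})$. By the pigeonhole principle, there is a set $T$ of choices on which both are constant, with
\[
|T|\gg\Lambda^{(D^2-1)m-3(D-1)}\gg q^{D-1/D-2/m}.
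\]
Here we used $3(D-1)/D\le2$. Reducing the parameters to $\F_q$ and using \eqref{eq:g}, we get a configuration whose groups are indexed by $T$.

\smallskip
\emph{Lifting.} Suppose that its code has a nonzero word of weight at most $5$. Lemma~\ref{lem:incidence} gives distinct $(x,s),(x',s')\in T$ such that the elements $E_i\in\calO_K$ defined by \eqref{eq:E} reduce to zero in $\F_q$. Hence $q$ divides $\Nm E_i$. On the other hand $\|\delta\|<\Lambda^{D-1}$, so $\|E_i\|=O(\Lambda^D)$. If $c_0$ is small enough, then $|\Nm E_i|<q$. Therefore $E_i=0$ in $\calO_K$.

\smallskip
\emph{Positivity.} Put $\omega=\sum_i\Lambda^{i-1}\omega_i$ and $\kappa=\sum_i\Lambda^{i-1}\kappa_i$. Using the definition of $x_0$ and the identity $x_0'^2-x_0^2=2x_0\delta+\delta^2$, we get
\[
0=2\sum_{i=1}^{D-1}\Lambda^{i-1}E_i=\Phi'-\Phi+\delta^2+2(\alpha-\omega)\delta+2\kappa .
\]
The elements $\Phi'-\Phi$ and $\delta$ have trace zero, and $\alpha,\omega,\kappa$ are rational integers. Taking traces gives
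\begin{equation}\label{eq:trace}
\Tr(\delta^2)=-2m\kappa .
\end{equation}

Write $\kappa=\kappa_1+\Lambda\kappa_2$, with $\kappa_2=0$ if $D=2$. Since $\delta\in M\calO_K$, the left side of \eqref{eq:trace} is divisible by $M^2$. Hence so is $2m(\kappa_1+M\kappa_2)$. This integer has absolute value at most $2mC(M+1)=M^2-1$, so it is zero. As $|\kappa_1|<M$, we get $\kappa_1=\kappa_2=0$.

Thus $\Tr(\delta^2)=0$, and $\delta=0$ because $K$ is totally real. It follows that $s'=s$, and then $E_i=0$ says that $x_i'=x_i$. This contradicts $(x,s)\ne(x',s')$. The code therefore has distance at least $6$, and it is optimal by Lemma~\ref{lem:optimal}.
\end{proof}

\begin{theorem}\label{thm:six}
Fix $r$ and a totally real number field $K_0$. As $q\to\infty$ through the orders of the residue fields of $\calO_{K_0}$,
\[
n_q(r,6)=q^{3/2+o(1)}\quad\text{if }r=2,3,\qquad\qquad n_q(r,6)\ge q^{8/3-o(1)}\quad\text{if }r\ge5.
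\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bounds, fix $t\ge1$ and distinct primes $\ell_0,\dots,\ell_t$. Let $\mathfrak p$ be a prime of $K_0$ with residue field $\F_q$, whose characteristic $p$ is odd and exceeds every $\ell_i$.

If every $\ell_i$ is a square modulo $p$, put $a_i=\ell_i$ for $1\le i\le t$. Otherwise relabel so that $\ell_0$ is a nonsquare, and let $a_i$ be whichever of $\ell_i$ and $\ell_0\ell_i$ is a square modulo $p$. In both cases $\Q(\sqrt{a_1},\dots,\sqrt{a_t})$ is totally real of degree $2^t$, and $p$ splits completely in it.

Hence $\mathfrak p$ splits completely in $K=K_0(\sqrt{a_1},\dots,\sqrt{a_t})$. So $\F_q$ is a residue field of the totally real field $K$, which has degree at least $2^t$. Only finitely many fields $K$ arise as $\mathfrak p$ varies. Proposition~\ref{prop:field} therefore gives
\[
n_q(r,6)\gg q^{D-1/D-2^{1-t}}
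\]
for all large $q$ in question, with a constant depending only on $r$, $K_0$ and $t$. Since $t$ is arbitrary, the theorem follows.
\end{proof}

Theorem~\ref{thm:B} is the case $K_0=\Q$.

\subsection{The constructions of Pohoata and of Ihringer and Zhou}\label{ss:compare}

Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ} built large induced matchings from tangent lines to parabolas and from sets of integers without square differences. Ihringer and Zhou \cite{IZ} replaced each point--line pair in that construction by a copy of a fixed arc, and so obtained their codes. Pohoata \cite{Poh} replaced the sets without square differences by elements of trace zero in a totally real field. This gave induced matchings of size $p^{3/2-\varepsilon}$ for a set of primes of positive density.

For $D=2$, our construction combines these ideas, and the choice among finitely many multiquadratic fields extends it to all primes. For $D=3$ we also split $x_0$ into two digits $s_1,s_2$. This lets $x_0$ take $q^{2/3-o(1)}$ values while the equations $E_i=0$ still lift, and it is the source of the exponent $8/3$.

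\section{Codes of larger distance}\label{s:large}

One would like to know for exactly which pairs $(r,d)$ the ratio $n_q(r,d)/q$ tends to infinity. For $r\ge2$ and $5\le d\le 2r+2$ with $d\ne r+2$, the answer is given by \cite{GXY}, Theorem~\ref{thm:A} and Proposition~\ref{prop:two}: for all pairs except $(2,5)$. For $d\ge2r+4$ we have no answer beyond Proposition~\ref{prop:two}.

In that range Theorem~\ref{thm:random} still gives codes of superlinear length. Their guaranteed dimension $rb-d+3$ is smaller than the largest value allowed by \eqref{eq:h} by $\lfloor(d-2)/(r+1)\rfloor-1$. In the setting of \eqref{eq:svv} this deficit is $d/4-2$.

\begin{remark}
Removing the deficit would have consequences for ordinary codes. If $\calC(v)$ has distance $d$, then any $J=\lfloor(d-1)/2\rfloor$ of the vectors $v_{i,1}-v_{i,0}$ are linearly independent. They form the parity-check matrix of a code of length $b$, redundancy at most $h$ and distance at least $J+1$. For fixed $h$ and $J$, the Gilbert--Varshamov bound guarantees such codes only up to length of order $q^{h/(J-1)-1}$.

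For the parameters \eqref{eq:svv} with $d=4s$, this exponent is $(s+1)/(2s-2)$, which is less than $1$ when $d\ge16$. Optimal codes of superlinear length with any one such $d$ would therefore give ordinary codes of superlinear length where the Gilbert--Varshamov length is $o(q)$. We know of no such codes with these parameters. The case $d=12$ is on the boundary, and seems the natural one to try next.
\end{remark}

\end{document}
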